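\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
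\newcommand{\ud}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\fn}{\mathsf n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eL}{\mathfrak e_L}
\newcommand{\ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Pressure of a dilute spin-polarized Fermi gas]{Pressure of a dilute spin-polarized Fermi gas: Second order expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pressure of a dilute gas of repulsively interacting spin-polarized fermions up to and including order $a^6\rho^{11/3}$, where $a$ is the $p$-wave scattering length and $\rho$ the density. This is two terms beyond the correction of order $a^3\rho^{8/3}$ found in [arXiv:2307.01113, arXiv:2407.05990], and the error is uniform for all temperatures up to the order of the Fermi temperature. The upper bound allows for hard cores, and the matching lower bound holds for integrable interactions. At zero temperature we obtain the ground state energy predicted by Ding and Zhang. We also prove second order expansions in one and two dimensions.
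\end{abstract}

\maketitle

\section{Introduction}

The low-density behaviour of repulsive Fermi gases is known rather precisely when the particles carry spin. The first correction to the free gas is then of order $a_s\rho^2$, with $a_s$ the $s$-wave scattering length. It was derived in \cite{LSS} for the ground state energy and in \cite{Sei} for the pressure, see also \cite{FGHP,Gia}. The next term, predicted by Huang and Yang, was established in \cite{GHNS1,GHNS2} at zero temperature, and in \cite{CWZ} for $T\lesssim\rho^{2/3+1/6}$, which is far below the Fermi temperature $T_F\sim\rho^{2/3}$. A corresponding upper bound on the energy in two dimensions is proved in \cite{HSS}.

For spin-polarized fermions the interaction has a much weaker effect, and less is known. The conjectured ground state energy density is \cite{DZ}, \cite[Section 1]{LS2}
\begin{equation}\label{eq.conj}
e(\rho)=\rho k_F^2\Big[\frac35+\frac{2}{5\pi}a^3k_F^3-\frac{1}{35\pi}a^6R_{\rm eff}^{-1}k_F^5+\frac{2066-312\log2}{10395\pi^2}a^6k_F^6+o(a^6k_F^6)\Big],
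\end{equation}
where $k_F=(6\pi^2\rho)^{1/3}$, and $a$ and $R_{\rm eff}$ are the $p$-wave scattering length and effective range. Lauritsen and Seiringer proved the first three terms as an upper bound \cite{LS1} and the first two as a lower bound \cite{LS2}. At positive temperature they showed that the pressure $\psi$ is related to the pressure $\psi_0$ and density $\rho_0$ of the free gas by
\begin{equation}\label{eq.LS}
\psi=\psi_0-6\pi a^3\rho_0\psi_0\,[1+o(1)]\qquad\text{as }a^3\rho_0\to0 .
\end{equation}
The lower bound is in \cite{LS3}. The upper bound \cite{LS4} has a relative error $C(\beta\mu)(a^3\rho_0)^{\sigma}$ for any $\sigma<1/16$. Two problems are left open in \cite{LS4}: to make the upper bound uniform in $T\lesssim T_F$, and to prove it in one dimension. To our knowledge these are the best results to date.

In this paper we derive the next two terms in \eqref{eq.LS}, of orders $a^5\rho_0^{10/3}$ and $a^6\rho_0^{11/3}$, uniformly in $T\lesssim T_F$. The latter is the $p$-wave counterpart of the Huang--Yang term. Letting $T\to0$ proves \eqref{eq.conj} for integrable interactions. The proof works in dimensions $d=1,2,3$, so it also settles both problems from \cite{LS4}.

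\subsection{Precise statement of results}

Let $V:\R^d\to[0,\infty]$ be radial and measurable, not almost everywhere zero, and such that $V(x)=0$ for $|x|>R$. We call such a $V$ a \emph{repulsive interaction of range $R$}. Let $\Lambda$ be the $d$-dimensional torus of side length $L$. On the fermionic Fock space $\cF$ over $L^2(\Lambda)$ we consider the form sum
\[
\cH=\cH_0+\cV,\qquad \cH_0=\sum_pe_pa_p^*a_p,\qquad \cV=\frac12\iint V(x-y)a_x^*a_y^*a_ya_x\ud x\ud y,
\]
where $e_p=p^2-\mu$ and $a_x=L^{-d/2}\sum_pe^{ip\cdot x}a_p$. The pressure is \cite{Rob}
\[
\psi(\beta,\mu)=\lim_{L\to\infty}\frac1{\beta L^d}\log\Tr e^{-\beta\cH}.
\]

\begin{notation}
Particle momenta are summed over $\Lambda^*=\frac{2\pi}L\Z^d$, and $\int_p=(2\pi)^{-d}\int_{\R^d}\mathrm dp$. We write $T=1/\beta$, $z=e^{\beta\mu}$, $\fn(x)=(1+e^{\beta x})^{-1}$, $n_p=\fn(e_p)$ and $\bar n_p=1-n_p$.
\end{notation}

The free gas has density $\rho_0=\int_pn_p$ and pressure $\psi_0=\frac2d\int_pp^2n_p$. We need one more of its characteristics, namely
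\begin{equation}\label{eq.J}
J=\pv\int_{p,q,p'}n_pn_qn_{p'}\frac{(|p'-p|^2-|p'-q|^2)^2}{(p'-p)\cdot(p'-q)} .
\end{equation}
A principal value always means that we remove the set where the denominator has modulus less than $\delta$, and let $\delta\to0$. The limit exists, see Section~\ref{sec.eval}.

\begin{defn}\label{def.scat}
For bounded $V$ let $\varphi$ be the bounded radial solution of
\begin{equation}\label{eq.scat}
2\Delta(x\varphi)+xV(1-\varphi)=0
\end{equation}
that vanishes at infinity. It satisfies $0\le\varphi\le1$ and increases with $V$, by the maximum principle. For general $V$ let $\varphi$ be the limit of the solutions for $\min\{V,m\}$ as $m\to\infty$. The \emph{$p$-wave scattering length} $a\le R$ is defined by $\varphi(x)=a^d/|x|^d$ for $|x|>R$. For $d=3$ we define a second length $\bb$ by
\[
\bb^5=\frac5{36\pi}\int_{\R^3}|x|^2\Big(\varphi^2-2\varphi+\frac{2a^3}{|x|^3}\Big)\ud x .
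\]
\end{defn}

One has $0<\bb\le CR$, and $\bb=a$ for hard spheres. The effective range in \eqref{eq.conj} is given by $a^6R_{\rm eff}^{-1}=\frac{18}5\bb^5$. Our main result is the following.

\begin{thm}\label{thm.main}
Let $d=3$ and define
\begin{equation}\label{eq.Psi}
\Psi=\psi_0-6\pi a^3\rho_0\psi_0+\frac{3\pi}{10}\bb^5\int_{p,q}|p-q|^4n_pn_q+2\pi^2a^6\big[33\rho_0^2\psi_0+9\psi_0^2\,\partial_\mu\rho_0-2J\big].
\end{equation}
For every $z_0>0$ there are $c,C>0$, depending only on $z_0$, with the following property. If $V$ is a repulsive interaction of range $R$, $z\ge z_0$ and $R^3\rho_0\le c$, then
\begin{equation}\label{eq.upper}
\psi(\beta,\mu)\le\Psi+C\rho_0^{5/3}(R^3\rho_0)^{2+1/9}.
\end{equation}
If moreover $V\in L^1(\R^3)$, then
\begin{equation}\label{eq.lower}
\psi(\beta,\mu)\ge\Psi-C\big(1+R^{-1}\|V\|_{L^1}\big)\rho_0^{5/3}(R^3\rho_0)^{2+1/9}.
\end{equation}
\end{thm}

\begin{remark}[Comparison to \cite{LS4}]
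Since $\psi_0=4\pi\rho_0^{5/3}(-\mathrm{Li}_{5/2}(-z))(-\mathrm{Li}_{3/2}(-z))^{-5/3}$, the second term in \eqref{eq.Psi} is the correction found in \cite{LS3,LS4}. For fixed $V$ and relative to this term, the next two terms are of order $(a^3\rho_0)^{2/3}$ and $a^3\rho_0$, and the error is of order $(a^3\rho_0)^{10/9}$. In particular, the sharp exponent for the error in \eqref{eq.LS} is $2/3$.
\end{remark}

\begin{remark}[Hard cores]
The error in \eqref{eq.upper} depends on $V$ only through $R$. For hard cores the bound of \cite{LS4} comes without a rate. We expect \eqref{eq.lower} to have an analogue for hard cores, but we do not prove this.
\end{remark}

\subsubsection{Zero temperature}
The uniformity in $z$ allows us to pass to the ground state energy density $e(\rho)$.

\begin{cor}\label{cor.zero}
Let $d=3$ and let $V$ be a repulsive interaction of range $R$. For small $Rk_F$,
\[
e(\rho)\ge\rho k_F^2\Big[\frac35+\frac2{5\pi}a^3k_F^3-\frac{18}{175\pi}\bb^5k_F^5+\frac{2066-312\log2}{10395\pi^2}a^6k_F^6+O\big((Rk_F)^{6+1/3}\big)\Big].
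\]
If $V\in L^1$ this holds with equality, the constants then depending on $R^{-1}\|V\|_{L^1}$.
\end{cor}

For hard spheres, the corollary and the upper bound of \cite{LS1} together establish the first three terms of \eqref{eq.conj}.

\subsubsection{One and two dimensions}
For $d=2$ the expansion involves a second length $r_0$ determined by $\varphi$. It is defined in \eqref{eq.r0}.

\begin{thm}\label{thm.low}
Let $d\in\{1,2\}$ and define
\begin{align*}
\Psi&=\psi_0-a\rho_0\psi_0+a^2\big[\rho_0^2\psi_0+\tfrac12\psi_0^2\,\partial_\mu\rho_0\big]&&(d=1),\\
\Psi&=\psi_0-2\pi a^2\rho_0\psi_0-\frac\pi8a^4\int_{p,q}|p-q|^4\log(r_0|p-q|)\,n_pn_q\\
&\qquad+\pi^2a^4\big[8\rho_0^2\psi_0+2\psi_0^2\,\partial_\mu\rho_0-J\big]&&(d=2).
\end{align*}
Then Theorem~\ref{thm.main} holds with $R^3\rho_0$, $\rho_0^{5/3}$ and $R^{-1}\|V\|_{L^1}$ replaced by $R^d\rho_0$, $\rho_0^{1+2/d}$ and $R^{2-d}\|V\|_{L^1}$.
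\end{thm}

For $d=1$ this agrees with the exact equation of state $\psi(\beta,\mu)=\psi_0(\beta,\mu-a\psi)$ of hard rods. The first order term of the ground state energy in one dimension was found in \cite{ARS}.

\section{Overview of the proof}\label{sec.overview}

We treat $d=1,2,3$ together. There are three steps. We first split off a non-negative part $\cR$ of the interaction. We then use a unitary operator to replace the rest by a weak interaction $\cU$ between particles of low momentum. Finally we show that second order perturbation theory in $\cU$ is valid uniformly in the temperature.

\begin{remark}[Relation to earlier methods]
Unitary operators of this type are used in \cite{FGHP,Gia,LS2,LS4}, and with exact energy denominators in \cite{GHNS1}. Completing a square in the potential energy is an idea we take from \cite{GHNS2}, see also \cite{FS}. Estimating cubic operators through their anticommutators is familiar from \cite{CHN,GHNS2}. The last step replaces the relative entropy argument of \cite{LS4}. It turns three classical tools into quantitative estimates: the Lehmann representation, Gaudin's proof of Wick's rule \cite{Gau}, and the Galitskii--Migdal formula \cite{GM}.
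\end{remark}

\subsection{Variational formulation}
For a state $\Gamma$ we write $\ex X_\Gamma=\Tr X\Gamma$, $\|X\|_\Gamma=\ex{X^*X}_\Gamma^{1/2}$ and $S(\Gamma)=-\Tr\Gamma\log\Gamma$. The Gibbs variational principle reads
\[
F(\cH):=-T\log\Tr e^{-\beta\cH}=\min_\Gamma\big[\ex\cH_\Gamma-TS(\Gamma)\big].
\]
By scaling we may assume that $\max\{\mu,T\}=1$. Then $|\mu|$, $\rho_0$ and $1/\rho_0$ are bounded in terms of $z_0$. We set
\[
\eps=R^d,\qquad K=|\log\eps|,
\]
and assume that $\eps$ is small. Note that $R\le\eps^{1/3}$.

\begin{notation}
In Sections \ref{sec.overview}--\ref{sec.eval}, $X\lesssim Y$ and $X=O(Y)$ mean $X\le CK^CY$ and $|X|\le CK^CY$, with $C$ depending only on $z_0$. Powers of $|\log\eps|$ are thus suppressed. All estimates hold for $L$ above a threshold that may depend on $\beta,\mu,V$, and $\eL$ denotes a quantity that tends to zero as $L\to\infty$.
\end{notation}

Except in the last step of the proof of the theorems, \emph{we assume that $V$ is bounded}. No estimate will depend on the bound.

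\subsection{Momentum cut-offs}
For momenta with $p+q=p'+q'$ we always write
\[
P=p+q,\qquad k=\tfrac12(p-q),\qquad k'=\tfrac12(p'-q').
\]
A translation invariant two-body operator is described by a kernel $M(P,k',k)$, with
\[
\dG(M)=\frac1{2L^d}\sum_{p+q=p'+q'}M(P,k',k)\,a^*_{p'}a^*_{q'}a_qa_p .
\]
The product $M_1M_2$ has kernel $L^{-d}\sum_{\ell\in\Lambda^*-P/2}M_1(P,k',\ell)M_2(P,\ell,k)$. We use this formula for all $P,k',k\in\R^d$.

Let $\chi:\R^d\to[0,1]$ be a fixed smooth radial function, rescaled so that $\chi(p)=1$ for $|p|\le K$ and $\chi(p)=0$ for $|p|\ge2K$. Define
\[
\Pi=\chi(p)\chi(q),\qquad \Pi'=\chi(p')\chi(q'),\qquad\vartheta(k)=\chi(k/20),
\]
as well as
\[
c_x=L^{-d/2}\sum_p\chi(p)e^{ip\cdot x}a_p,\qquad b_x=a_x-c_x,\qquad\cK=\sum_p\kappa(p)a_p^*a_p,
\]
where $\kappa(p)=p^2(1-\chi(2p))$. Let $\cF_<\subset\cF$ be the finite-dimensional Fock space over the modes $|p|\le50K$, and let $F_<$ be the free energy of an operator restricted to $\cF_<$. We call a state \emph{admissible} if it is translation invariant, commutes with the particle number $\cN$, and gives $\cK+\cN^2$ a finite expectation.

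\subsection{The scattering function}
Let $f=1-\varphi$ and
\begin{gather*}
\Omega=2\dv(x\varphi),\qquad\omega(k)=\int\Omega(x)e^{-ik\cdot x}\ud x,\\
\omega_0=\frac1d\int|x|^2Vf,\qquad\omega_1=\frac1d\int|x|^2Vf^2 .
\end{gather*}
Since $x\varphi$ is a gradient, \eqref{eq.scat} says that $\nabla\Omega=-xVf$. Also $\Omega(x)=0$ for $|x|>R$, so $\Omega\ge0$. Integrating by parts gives
\begin{equation}\label{eq.Omega}
\int\Omega=\omega_0=2|\mathbb S^{d-1}|a^d\le C\eps,\qquad\int\Omega^2=2\int|x|^2Vf\varphi=2d(\omega_0-\omega_1)\le C\eps .
\end{equation}

For $r\in\R^d$ define the pair operators
\[
A(r)=-i\,a_{-r/2}a_{r/2}=L^{-d}\sum_{p,q}\sin(k\cdot r)a_qa_p,\qquad\mathsf C=-i\,c_0\nabla c_0=L^{-d}\sum_{p,q}k\,\Pi\,a_qa_p,
\]
where the subscripts $\pm r/2$ and $0$ are positions. Let $\tau_x$ denote translation by $x$, so that $\tau_xa_y=a_{x+y}$, and write $|X|^2=X^*X$. Then $\cV=\frac12\iint V(r)\tau_x|A(r)|^2\ud x\ud r$. We set
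\[
\cR=\frac12\iint V(r)\,\tau_x\big|A(r)-f(r)\,r\cdot\mathsf C\big|^2\ud x\ud r\ \ge0 .
\]
Expanding the square and using $\int rV(r)f(r)\sin(k'\cdot r)\ud r=k'\omega(k')$, we get the identity
\begin{equation}\label{eq.square}
\cV=\cR+\dG(W)+\cG+\cG^*,\qquad\cG=\dG(G),
\end{equation}
with the kernels
\begin{align*}
W&=k\cdot k'\,\big[\omega(k')\vartheta(k')\Pi+\omega(k)\vartheta(k)\Pi'-\omega_1\Pi\Pi'\big],\\
G&=k\cdot k'\,\omega(k')(1-\vartheta(k'))\Pi .
\end{align*}

\subsection{The operator \texorpdfstring{$\cB$}{B}}
On the support of $G$ we have $|k|\le2K$ and $|k'|\ge20K$. We can therefore define
\[
\Phi=\frac{G}{2(k'^2-k^2)},\qquad\cT=\dG(\Phi),\qquad\cB=\cT^*-\cT .
\]
Both $\cG$ and $\cT$ annihilate only momenta $\le2K$ and create only momenta $\ge18K$. Since $e_{p'}+e_{q'}-e_p-e_q=2(k'^2-k^2)$, we have
\begin{equation}\label{eq.exact}
[\cH_0,\cT]=\cG,\qquad[\cG,\cT]=0 .
\end{equation}
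Given a state $\Gamma^0$, we write $\Gamma^\lambda=e^{\lambda\cB}\Gamma^0e^{-\lambda\cB}$ for $0\le\lambda\le1$. The effective interaction produced by this conjugation is $\cU=\dG(U)$, where
\begin{equation}\label{eq.U}
U=W-\frac{k\cdot k'}{4d}\,\Pi\Pi'\int_\ell\ell^2\omega(\ell)^2\big(1-\vartheta(\ell)^2\big)\Big[\frac1{\ell^2-k^2}+\frac1{\ell^2-k'^2}\Big].
\end{equation}
This kernel is real, symmetric in $k\leftrightarrow k'$, odd in $k$ and independent of $L$. We show in Section~\ref{sec.prelim} that $\|\cU\|\lesssim\eps L^d$. As $\cU$ involves only the modes of $\cF_<$, and the remaining modes contribute at most $Ce^{-K^2}L^d$ to the free energy,
\begin{equation}\label{eq.restrict}
F(\cH_0+\cU)-F_<(\cH_0+\cU)=F(\cH_0)-F_<(\cH_0)=O(\eps^3L^d).
\end{equation}

\subsection{Implementation}
Formal perturbation theory in $\cU$ to second order adds to the free energy density the amount
\begin{equation}\label{eq.E}
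E(U)=\int_{p,q}U(P,k,k)n_pn_q-\frac\beta2\int_pn_p\bar n_p\Sigma_p^2-\frac12\int_{p,q,k'}U(P,k',k)^2\,\mathsf m,
\end{equation}
where
\[
\Sigma_p=2\int_qU(P,k,k)n_q,\qquad\mathsf m=\frac{n_pn_q\bar n_{p'}\bar n_{q'}-\bar n_p\bar n_qn_{p'}n_{q'}}{2(k'^2-k^2)}\ge0 .
\]
The theorems follow from the next four propositions.

\begin{prop}\label{prop.conj}
Suppose that for some $\lambda\in[0,1]$ the state $\Gamma^\lambda$ is admissible and $\ex\cK_{\Gamma^\lambda}\lesssim\eps L^d$. Then
\[
\ex{\cH-\cR}_{\Gamma^1}=\ex{\cH_0+\cU}_{\Gamma^0}+O(\eps^{5/2}L^d).
\]
\end{prop}

\begin{prop}\label{prop.R}
Let $\Gamma^0$ be an admissible state on $\cF_<$ with $\ex\cK_{\Gamma^0}\lesssim\eps^2L^d$. Then for $|r|\le R$
\[
\|A(r)-f(r)\,r\cdot\mathsf C\|_{\Gamma^1}\lesssim R\,\eps^{2/3}.
\]
\end{prop}

\begin{prop}\label{prop.pt}
We have
\[
L^{-d}F_<(\cH_0+\cU)=-\psi_0+E(U)+O(\eps^{17/8}).
\]
Moreover, the Gibbs state of $\cH_0+\cU$ on $\cF_<$ satisfies $\ex\cK\lesssim\eps^2L^d$.
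\end{prop}

\begin{prop}\label{prop.eval}
We have $\psi_0-E(U)=\Psi+O(\eps^{7/3})$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.low}]
Let first $V$ be bounded. We claim that
\begin{equation}\label{eq.claim}
F(\cH)\ge F(\cH_0+\cU)-O(\eps^{5/2}L^d).
\end{equation}
To prove this we may assume $F(\cH)\le F(\cH_0+\cU)$. Let $\Gamma^1$ be the Gibbs state of $\cH$. Since $\cV\ge0$, it is admissible and
\[
\ex{\cH_0}_{\Gamma^1}-TS(\Gamma^1)\le F(\cH)\le F(\cH_0)+\|\cU\| .
\]
Lemma~\ref{lem.apriori} below then gives $\ex\cK_{\Gamma^1}\lesssim\eps L^d$. Now \eqref{eq.claim} follows from Proposition~\ref{prop.conj}, because $\cR\ge0$ and $S(\Gamma^1)=S(\Gamma^0)$. With \eqref{eq.restrict} and Propositions \ref{prop.pt} and \ref{prop.eval} we obtain $\psi\le\Psi+O(\eps^{17/8})$.

For the opposite bound let $\Gamma^0$ be the Gibbs state of $\cH_0+\cU$ on $\cF_<$. By Propositions \ref{prop.R} and \ref{prop.pt},
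\[
\ex\cR_{\Gamma^1}\lesssim\|V\|_{L^1}R^2\eps^{4/3}L^d=R^{2-d}\|V\|_{L^1}\eps^{7/3}L^d .
\]
Propositions \ref{prop.conj}, \ref{prop.pt} and \ref{prop.eval} thus yield
\begin{equation}\label{eq.trial}
L^{-d}\big[\ex\cH_{\Gamma^1}-TS(\Gamma^1)\big]\le-\Psi+O\big(\eps^{17/8}+R^{2-d}\|V\|_{L^1}\eps^{7/3}\big).
\end{equation}

For general $V$ put $V_m=\min\{V,m\}$. The lengths $a$ and $\bb$ of $V_m$ converge to those of $V$ by dominated convergence, and so does $r_0$ (Appendix~\ref{app.low}). Hence $\Psi$ converges. The upper bound follows since the pressure of $V$ is at most that of $V_m$. If $V\in L^1$, we use the state $\Gamma^1$ constructed from $V_m$ as a trial state. Proposition~\ref{prop.R} and $\|\mathsf C\|\lesssim1$ give $\|A(r)\|_{\Gamma^1}\lesssim R$ for $|r|\le R$. Replacing $V_m$ by $V$ therefore adds $O(R^2\|V-V_m\|_{L^1})$ to the left side of \eqref{eq.trial}. We let $L\to\infty$ and then $m\to\infty$. Since $K^C\eps^{17/8}\le C\eps^{2+1/9}$, this proves the theorems.
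\end{proof}

\subsubsection*{Structure of the paper:}
Section~\ref{sec.prelim} sets up a calculus of local operators and collects a priori bounds. Propositions \ref{prop.conj}, \ref{prop.R}, \ref{prop.pt} and \ref{prop.eval} are proved in Sections \ref{sec.comm}, \ref{sec.R}, \ref{sec.pt} and \ref{sec.eval}, respectively. Appendix~\ref{app.zero} contains the proof of Corollary~\ref{cor.zero}, and Appendix~\ref{app.low} the computations specific to $d\le2$.

\section{Preliminaries}\label{sec.prelim}

\subsection{Local operators}
For $g\in L^2(\Lambda)$ let $\hat g(p)=\int_\Lambda g(x)e^{-ip\cdot x}\ud x$, so that $a^*(g)=L^{-d/2}\sum_p\hat g(p)a_p^*$. We write $a^\#$ for $a$ or $a^*$.

\begin{defn}
A \emph{packet} is a function $g$ with $\|g\|_{L^1}\le1$ and $\hat g$ supported in a ball of radius $50K$. It is \emph{low} if the ball is centred at the origin. A \emph{monomial} is a product of at most eight operators $a^\#(g)$ with packets $g$. An operator has \emph{size} $m$ if it is an integral of monomials against a complex measure of total variation $\lesssim m$. It is called low if all the packets are low, and even or odd if all the monomials are.
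\end{defn}

Let $[X,Y]_\pm$ be the anticommutator if $X$ and $Y$ are both odd, and the commutator if one of them is even. Let $\hat X_p=L^{-d/2}\int_\Lambda e^{-ip\cdot x}\tau_xX\ud x$.

\begin{lemma}\label{lem.local}
Let $X$ and $Y$ have sizes $m$ and $m'$, each being even or odd.
\begin{enumerate}
\item[(i)] $\|X\|\lesssim m$.
\item[(ii)] If $|\theta|\le1$, then $\int_\Lambda\theta(x)[X,\tau_xY]_\pm\ud x$ has size $mm'$. It is low if $X$ and $Y$ are.
\item[(iii)] If $X$ is odd, then $\|\hat X_p\|\lesssim m$.
\end{enumerate}
\end{lemma}

We shall apply (ii) and (iii) only to monomials of degree at most five, so that the degree never exceeds eight.

\begin{proof}
A packet has $|\hat g|\le1$, hence $\|a(g)\|=\|g\|_{L^2}\lesssim1$. This gives (i). For monomials, $[X,\tau_xY]_\pm$ is a sum of monomials, each multiplied by a contraction of modulus $|\langle g,g'(\cdot-x)\rangle|$. Since
\begin{equation}\label{eq.contraction}
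\int_\Lambda|\langle g,g'(\cdot-x)\rangle|\ud x\le1,
\end{equation}
we obtain (ii). For odd $X$ and $Y$,
\begin{equation}\label{eq.anti}
\{\hat X_p^*,\hat Y_p\}=L^{-d}\int_\Lambda\tau_y\Big(\int_\Lambda e^{-ip\cdot x}\{X^*,\tau_xY\}\ud x\Big)\ud y .
\end{equation}
As $\hat X_p^*\hat X_p\le\{\hat X_p^*,\hat X_p\}$, part (iii) follows from (i) and (ii).
\end{proof}

Sizes can be read off from smooth symbols. We fix $N=14$.

\begin{lemma}\label{lem.symbol}
\textup{(i)} Let $n\le4$, and let $m$ be a smooth function on $\R^{nd}$ supported in a product of balls $B(z_i,\varrho_i)$ with $\varrho_i\le49K$. Then
\[
L^{-nd/2}\sum m(p_1,\dots,p_n)\,a^\#_{p_1}\cdots a^\#_{p_n}
\]
has size $\|m\|_{C^N}$, and the $i$-th packets have Fourier support in $B(z_i,\varrho_i+K)$.

\textup{(ii)} Let $\phi:\R^{2d}\to L^2(\Lambda)$ be smooth and supported in $|p|,|q|\le2K$. Then
\[
\Big\|L^{-d}\sum_{p,q}a^*(\phi(p,q))\,a_qa_p\Big\|\lesssim\max_{|\alpha|\le N}\sup_{p,q}\|\partial^\alpha\phi(p,q)\|_{L^2}.
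\]
\end{lemma}

\begin{proof}
Choose smooth bump functions $\eta_i$ equal to $1$ on $B(z_i,\varrho_i)$ and supported in $B(z_i,\varrho_i+K)$. Fourier inversion gives $m=\int_{\R^{nd}}\check m(x)\prod_i\eta_i(p_i)e^{ip_i\cdot x_i}\ud x$. Since $N>nd$, we have $\|\check m\|_{L^1}\lesssim\|m\|_{C^N}$. The function with Fourier coefficients $\eta_i(p)e^{\pm ip\cdot x_i}$ is the periodization of a translate of the inverse Fourier transform of $\eta_i$, so its $L^1$ norm is $\lesssim1$. This proves (i). For (ii) we expand in the same way and use $\|a^*(\check\phi(x))\|=\|\check\phi(x)\|_{L^2}$.
\end{proof}

For any kernel $M$ we have $\dG(M)=\int_\Lambda\tau_xX\ud x$, where $X$ is the operator in Lemma~\ref{lem.symbol}(i) with symbol $\frac12M(p+q,k',k)\chi(p'+q'-p-q)$. We call $X$ the \emph{density} of $\dG(M)$. One-body operators have densities in the same way.

We call $M$ \emph{soft} if it vanishes unless $|p|,|q|,|p'|,|q'|\le42K$, and $\|M\|_{C^N}\lesssim\eps$. In this case the density is low and of size $\eps$, and $\|\dG(M)\|\lesssim\eps L^d$.

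\subsection{The scattering function}
Let $\sum_{j\in\Z^d}\zeta(\cdot-j)=1$ be a smooth partition of unity with $\zeta$ supported in $B(0,1)$. Multiplying the kernels by $\zeta(k'-j)$ gives decompositions $\cG=\sum_j\cG_j$ and $\cT=\sum_j\cT_j$. Here and below, $i$ and $j$ run over lattice points of modulus at least $19K$. Set
\[
w_j=\max_{|\alpha|\le N}\sup_{B(j,1)}|\partial^\alpha\omega|,\qquad w_j'=\max_{1\le|\alpha|\le N}\sup_{B(j,1)}|\partial^\alpha\omega| .
\]

\begin{lemma}\label{lem.w}
We have
\[
\sum_jw_j^2\lesssim\eps,\qquad\sum_j\frac{w_j}{|j|^2}\lesssim\eps^{2/3},\qquad\sum_j\Big(\frac{w_j^2}{|j|^2}+w_j'^2\Big)\lesssim\eps^{5/3},\qquad\sum_j\frac{w_j^2}{|j|^4}\lesssim\eps^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq.Omega} and the support of $\Omega$ we have $\|\partial^\alpha\omega\|_{L^\infty}\le CR^{|\alpha|}\eps$ and $\|\partial^\alpha\omega\|_{L^2}^2\le CR^{2|\alpha|}\eps$. Thus $w_j\le C\eps$, which gives the last bound. Sobolev's inequality on unit balls gives $\sum w_j^2\le C\eps$ and $\sum w_j'^2\le CR^2\eps$. Splitting at $|j|=1/R$ and using Cauchy--Schwarz on the outer part,
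\[
\sum_jw_j|j|^{-2}\le C\eps\sum_{|j|\le1/R}|j|^{-2}+C\eps^{1/2}R^{2-d/2}\lesssim\eps^{2/3}.
\]
The remaining bound follows from this and $w_j\le C\eps$.
\end{proof}

In particular $W$ and $U$ are soft. Let $B_j=B(j,5K)\cup B(-j,5K)$, and call a packet with Fourier support in $B_j$ a \emph{$j$-packet}. By Lemma~\ref{lem.symbol},
\begin{equation}\label{eq.sizes}
\text{the densities of $\cG_j$ and $\cT_j$ have sizes $|j|w_j$ and $w_j/|j|$.}
\end{equation}
Their monomials have the form $a^*(g_1)a^*(g_2)a(g_3)a(g_4)$, where $g_1,g_2$ are $j$-packets.

\begin{remark}\label{rem.domain}
As $V$ is bounded, $\Omega$ is Lipschitz. Hence $\sum|j|^2w_j^2$ and $\sum w_j/|j|$ are finite. It follows that $\cT$ is bounded, and that $\cG$ and $[\cK,\cT]$ are bounded by multiples of $\cN^2$. Moreover, $\cB$ is bounded on the space of $n$-particle functions with absolutely summable Fourier coefficients, on which $a_x$ is defined pointwise. These facts justify the differentiations and summations below. The constants involved do not enter any estimate.
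\end{remark}

\subsection{Highly excited particles}

\begin{lemma}\label{lem.apriori}
If $\ex{\cH_0}_\Gamma-TS(\Gamma)\le F(\cH_0)+\delta L^d$, then $\ex\cK_\Gamma\le(2\delta+\eps^3)L^d$.
\end{lemma}

\begin{proof}
The variational principle gives $\frac12\ex\cK_\Gamma\le\delta L^d+F(\cH_0)-F(\cH_0-\frac12\cK)$. The difference of the free energies is at most $T\sum_{|p|\ge K/2}e^{-\beta(p^2/2-\mu)}\le Ce^{-K^2/16}L^d$.
\end{proof}

For admissible $\Gamma^\lambda$ define $\nu_j=\nu_j(\lambda)\ge0$ by $\nu_j^2=L^{-d}\sum_{p\in B_j}\ex{a_p^*a_p}_{\Gamma^\lambda}$. By translation invariance,
\begin{equation}\label{eq.nu}
\|a(g)\|_{\Gamma^\lambda}\le\nu_j\quad\text{for every $j$-packet $g$},\qquad\sum_j|j|^2\nu_j^2\lesssim L^{-d}\ex\cK_{\Gamma^\lambda}.
\end{equation}

\begin{lemma}[Propagation of $\cK$]\label{lem.prop}
Under the assumptions of Proposition~\ref{prop.conj} we have, for all $\lambda\in[0,1]$,
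\[
\ex\cK_{\Gamma^\lambda}\lesssim\eps L^d,\qquad\sum_j|j|w_j\nu_j\lesssim\eps,\qquad\sum_j\frac{w_j\nu_j}{|j|}\lesssim\eps^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $y=L^{-d}\ex\cK_{\Gamma^\lambda}$, so that $y'=-2L^{-d}\re\ex{[\cK,\cT]}_{\Gamma^\lambda}$. The commutator has kernel $(\kappa(p')+\kappa(q')-\kappa(p)-\kappa(q))\Phi$, so it decomposes like $\cG$ in \eqref{eq.sizes}. By \eqref{eq.nu}, Cauchy--Schwarz and Lemma~\ref{lem.w},
\[
|y'|\lesssim\sum_j|j|w_j\nu_j\lesssim\eps^{1/2}y^{1/2}.
\]
Hence $y^{1/2}$ varies by $O(\eps^{1/2})$ on $[0,1]$, which proves the first two bounds. The last sum is $\lesssim(\sum w_j^2|j|^{-4})^{1/2}y^{1/2}$.
\end{proof}

\section{Bounding commutators}\label{sec.comm}

Because of \eqref{eq.exact}, only one type of commutator has to be estimated.

\begin{lemma}\label{lem.comm}
Let $M$ be a soft kernel that is odd in $k$ and in $k'$, or let $M=G^*$. Under the assumptions of Proposition~\ref{prop.conj} we have, for all $\lambda\in[0,1]$,
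\[
\big|\ex{[\dG(M),\cT]-\dG(M\Phi)}_{\Gamma^\lambda}\big|\lesssim\eps^{5/2}L^d .
\]
\end{lemma}

\begin{proof}
Let $X$ be a monomial in the density of $\dG(M)$, or of $\cG_i^*$ if $M=G^*$. Let $Y$ be a monomial in the density of $\cT_j$. This pair contributes $L^d\int\ex{[\tau_xX,Y]}_{\Gamma^\lambda}\ud x$. We put the commutator in normal order. Every term contains one or two contractions, so by \eqref{eq.contraction} its coefficient has $L^1$ norm $\lesssim1$ in $x$.

The terms in which both creation operators of $Y$ are contracted add up to $\dG(M\Phi)$. In every other term at least one creation operator of $Y$ and at least one annihilation operator of $X$ remain. We move the former to the far left and the latter to the far right, and bound the factors in between in norm. By \eqref{eq.nu} the expectation of such a monomial is $O(\nu_j)$ if $M$ is soft, and $O(\nu_i\nu_j)$ if $X$ belongs to $\cG_i^*$. By \eqref{eq.sizes} the total contribution is therefore bounded by
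\[
L^d\,\eps\sum_j\frac{w_j\nu_j}{|j|}\qquad\text{or}\qquad L^d\sum_i|i|w_i\nu_i\sum_j\frac{w_j\nu_j}{|j|},
\]
respectively. Lemma~\ref{lem.prop} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.conj}]
Define
\begin{align*}
W_\lambda&=W-(1-\lambda)(W\Phi+\Phi^*W)-\tfrac12(1-\lambda^2)(G^*\Phi+\Phi^*G),\\
\cH(\lambda)&=\cH_0+\dG(W_\lambda)+\lambda(\cG+\cG^*).
\end{align*}
Then $\cH(1)=\cH-\cR$ by \eqref{eq.square}. The kernel of $(W+\lambda G^*)\Phi$ is
\[
\Pi\Pi'\,L^{-d}\sum_{\ell\in\Lambda^*-P/2}\frac{(k'\cdot\ell)(\ell\cdot k)\,\omega(\ell)^2}{2(\ell^2-k^2)}\big(1-\vartheta(\ell)\big)\big(\vartheta(\ell)+\lambda(1-\vartheta(\ell))\big).
\]
We draw three conclusions from this formula. First, $W_\lambda$ is soft, since $\sum w_j^2\lesssim\eps$. Second, $W_\lambda\Phi=W\Phi$, since the cut-off $\Pi$ vanishes on the range of $\Phi$. Third, taking $\lambda=\frac12$ and passing from the Riemann sum to the integral, we see that $W_0\to U$ in $C^N$ as $L\to\infty$. Thus $\|\cH(0)-\cH_0-\cU\|\le\eL L^d$.

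The second conclusion gives $\partial_\lambda W_\lambda=(W_\lambda+\lambda G^*)\Phi+\text{h.c.}$ Using \eqref{eq.exact} we find
\begin{align*}
\frac{\mathrm d}{\mathrm d\lambda}\ex{\cH(\lambda)}_{\Gamma^\lambda}&=\ex{\partial_\lambda\cH(\lambda)}_{\Gamma^\lambda}-2\re\ex{[\cH(\lambda),\cT]}_{\Gamma^\lambda}\\
&=-2\re\big\langle[\dG(W_\lambda+\lambda G^*),\cT]-\dG\big((W_\lambda+\lambda G^*)\Phi\big)\big\rangle_{\Gamma^\lambda}.
\end{align*}
This is $O(\eps^{5/2}L^d)$ by Lemma~\ref{lem.comm}. Integrating over $\lambda$ proves the proposition.
\end{proof}

\section{Propagating a priori bounds --- Bounding \texorpdfstring{$\cR$}{R}}\label{sec.R}

In this section we prove Proposition~\ref{prop.R}. Note that Lemma~\ref{lem.prop} applies. Fix $|r|\le R$, and put $x=r/2$, $y=-r/2$ and $A=A(r)$. Let $D_\lambda=A-(1-\lambda\varphi(r))\,r\cdot\mathsf C$. We have to bound $\|D_1\|_{\Gamma^1}$. Differentiating $e^{-\lambda\cB}D_\lambda e^{\lambda\cB}$ and using $[\mathsf C,\cT]=0$, we get
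\begin{equation}\label{eq.four}
\begin{aligned}
\|D_1\|_{\Gamma^1}\le\|D_0\|_{\Gamma^0}+\int_0^1\Big(&\big\|[A,\cT]-\varphi(r)\,r\cdot\mathsf C\big\|_{\Gamma^\lambda}\\
&+\big\|[A,\cT^*]\big\|_{\Gamma^\lambda}+\big\|[r\cdot\mathsf C,\cT^*]\big\|_{\Gamma^\lambda}\Big)\ud\lambda .
\end{aligned}
\end{equation}
We show that each of the four terms is $O(R\eps^{2/3})$. We repeatedly use
\begin{equation}\label{eq.bc}
\|c_x\|+R^{-1}\|c_x-c_y\|\lesssim1,\qquad\|b_x\|_{\Gamma^\lambda}^2+R^{-2}\|b_x-b_y\|_{\Gamma^\lambda}^2\le2L^{-d}\ex\cK_{\Gamma^\lambda}.
\end{equation}

\subsection{The initial term}
The operator $-ic_yc_x-r\cdot\mathsf C$ has symbol $(\sin(k\cdot r)-k\cdot r)\Pi$, hence norm $\lesssim R^3\le R\eps^{2/3}$. Furthermore
\[
a_ya_x-c_yc_x=(a_y-a_x)b_x-c_x(b_y-b_x).
\]
All these operators preserve $\cF_<$, where $a_y-a_x$ has norm $\lesssim R$. By \eqref{eq.bc} and the assumption on $\Gamma^0$, this difference contributes $O(R\eps)$ to $\|D_0\|_{\Gamma^0}$.

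\subsection{The commutator with \texorpdfstring{$\cT$}{T}}
For a smooth function $h$ on $\R^d$ let $a[h]=L^{-d/2}\sum_ph(p)a_p$ and $Q[h]=[a[h],\cT]$. Then
\begin{equation}\label{eq.Q}
Q[h]=L^{-d}\sum_{p,q}a^*(\phi(p,q))a_qa_p,\qquad\widehat{\phi(p,q)}(q')=h(P-q')\,\Phi(P,\tfrac P2-q',k).
\end{equation}
We write $Q_x=[a_x,\cT]$.

\begin{lemma}\label{lem.Q}
If $|\partial^\alpha h(p)|\lesssim1+|p|$ for $|\alpha|\le N$, then $\|Q[h]\|\lesssim\eps^{1/2}$. Moreover, at every point $\xi\in\Lambda$,
\[
\|Q_\xi\|\lesssim\eps^{5/6},\qquad\|\nabla Q_\xi\|\lesssim\eps^{1/2},\qquad\|(\nabla Q_\xi)c_\xi\|\lesssim\eps^{5/6}.
\]
\end{lemma}

\begin{proof}
By translation invariance we may take $\xi=0$, which corresponds to $h=1$ and $h=ip$. All but the last bound follow from \eqref{eq.Q} and Lemmas \ref{lem.symbol}(ii) and \ref{lem.w}.

The last bound uses the Pauli principle. For $h=p$ the coefficient in \eqref{eq.Q} is $\Xi(P,k,q')\,k\,\Pi$, with the matrix
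\[
\Xi(P,k,q')=\frac{(k'+P/2)\otimes k'\,(1-\vartheta(k'))}{2(k'^2-k^2)}\;\omega(k'),\qquad k'=\tfrac P2-q' .
\]
Replacing $\Xi$ by $\Xi(0,0,q')$ gives a sum of creation operators multiplied on the right by components of $\mathsf C$. This does not contribute to $(\nabla Q_0)c_0$, since $\mathsf Cc_0=0$. On the convex set $|P|\le4K$, $|k|\le2K$ the fraction in $\Xi$ is bounded, and its derivatives of positive order in $(P,k)$ are $O(1/|k'|)$. By the mean value theorem and Lemma~\ref{lem.symbol}(ii), the contribution of $\Xi-\Xi(0,0,q')$ thus has norm $\lesssim(\sum_jw_j^2|j|^{-2}+w_j'^2)^{1/2}\lesssim\eps^{5/6}$.
\end{proof}

We now write
\begin{equation}\label{eq.AT}
i[A,\cT]=a_yQ_x+Q_ya_x=\{a_y,Q_x\}+(Q_y-Q_x)a_x+Q_x(a_x-a_y).
\end{equation}
By Lemma~\ref{lem.Q} and \eqref{eq.bc},
\[
\|Q_x(a_x-a_y)\|_{\Gamma^\lambda}\lesssim R\eps^{5/6},\qquad\|(Q_y-Q_x)b_x\|_{\Gamma^\lambda}\lesssim R\eps .
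\]
Next we express $Q_y-Q_x$ as an integral of $\nabla Q_\xi$ along the segment from $x$ to $y$, and insert $c_x=c_\xi+(c_x-c_\xi)$. This gives
\[
\|(Q_y-Q_x)c_x\|\lesssim R(\eps^{5/6}+R\eps^{1/2})\lesssim R\eps^{5/6}.
\]

The remaining term is $-i\{a_y,Q_x\}=L^{-d}\sum_{p,q}m(P,k)a_qa_p$, where
\[
m(P,k)=L^{-d}\sum_{\ell\in\Lambda^*-P/2}\sin(\ell\cdot r)\Phi(P,\ell,k).
\]
By Remark~\ref{rem.domain} this sum converges in $C^N$ to the corresponding integral, uniformly in $|r|\le R$. We also have
\begin{equation}\label{eq.phiFT}
r\varphi(r)=\int_\ell\sin(\ell\cdot r)\frac{\ell\,\omega(\ell)}{2\ell^2},
\end{equation}
because both sides are continuous radial vector fields with divergence $\Omega/2$. Hence
\[
m-\varphi(r)(r\cdot k)\Pi=\frac\Pi2\int_\ell\sin(\ell\cdot r)(k\cdot\ell)\,\omega(\ell)\Big[\frac{1-\vartheta(\ell)}{\ell^2-k^2}-\frac1{\ell^2}\Big]+\eL .
\]
The bracket and its $k$-derivatives are $O(\ell^{-2}(1+\ell^2)^{-1})$. So the $C^N$ norm of the right side is $\lesssim R(\eps+\sum w_j|j|^{-2})\lesssim R\eps^{2/3}$. With Lemma~\ref{lem.symbol} this bounds the second term in \eqref{eq.four}.

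\subsection{The commutators with \texorpdfstring{$\cT^*$}{T*}}
By Lemma~\ref{lem.local}, $[r\cdot\mathsf C,\cT_j^*]$ has size $Rw_j/|j|$, and its monomials end in an operator $a(g)$ with a $j$-packet $g$. The last term in \eqref{eq.four} is thus $\lesssim R\sum w_j\nu_j/|j|\lesssim R\eps^{3/2}$.

For $[A,\cT^*]$ we use \eqref{eq.AT} with $Q_x$ replaced by
\[
\tilde Q_x=[a_x,\cT^*]=L^{-3d/2}\sum_{p+q=p'+q'}e^{ip\cdot x}\,\Phi(P,k',k)\,a_q^*a_{q'}a_{p'} .
\]
Here $|p|,|k|\le2K$, and $\{a_y,\tilde Q_x\}$ has symbol $iL^{-d}\sum_k\sin(k\cdot r)\Phi$. We insert $\zeta(k'-j)$ and apply Lemma~\ref{lem.symbol}. The $j$-th parts of $\{a_y,\tilde Q_x\}$, $\tilde Q_y-\tilde Q_x$ and $R\tilde Q_x$ all have size $Rw_j/|j|$, and their monomials again end in $a(g)$ with a $j$-packet $g$. Therefore
\begin{equation}\label{eq.ATstar}
\|[A,\cT^*]\|_{\Gamma^\lambda}\lesssim R\sum_j\frac{w_j}{|j|}\Big(\nu_j+\sup_{g,h}\|a(g)a[h]\|_{\Gamma^\lambda}\Big).
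\end{equation}
The supremum is over $j$-packets $g$ and the two functions $h=e^{ip\cdot x}$ and $h=(e^{ip\cdot x}-e^{ip\cdot y})/R$.

Split $h=h_<+h_>$ with $h_<=h\chi(\cdot/50)$. The operator $a[h_<]$ has norm $\lesssim1$ and anticommutes with $a(g)$, so it contributes $O(\nu_j)$. The product $a(g)a[h_>]$ vanishes on $\cF_<$ and commutes with $\cT^*$. As in \eqref{eq.four} it follows that
\[
\|a(g)a[h_>]\|_{\Gamma^\lambda}\le\int_0^1\big\|\{a(g),Q[h_>]\}-Q[h_>]a(g)+[a(g),\cT]\,a[h_>]\big\|_{\Gamma^s}\ud s .
\]
Let $\tilde w_j$ be the sum of the $w_i$ with $B_i\cap B_j\ne\emptyset$, so that $\sum\tilde w_j^2\lesssim\eps$. By \eqref{eq.Q} the anticommutator has symbol $\langle g,\phi(p,q)\rangle$, and hence norm $\lesssim\tilde w_j$. Lemma~\ref{lem.Q} gives $\|Q[h_>]\|\lesssim1$, Lemma~\ref{lem.local} gives $\|[a(g),\cT]\|\lesssim\tilde w_j$, and Lemma~\ref{lem.prop} gives $\|a[h_>]\|_{\Gamma^s}\lesssim1$. The supremum in \eqref{eq.ATstar} is therefore $\lesssim\nu_j(\lambda)+\int_0^1\nu_j(s)\ud s+\tilde w_j$. By Lemmas \ref{lem.w} and \ref{lem.prop},
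\[
\|[A,\cT^*]\|_{\Gamma^\lambda}\lesssim R\big(\eps^{3/2}+\eps^{5/6}\eps^{1/2}\big).
\]
This completes the proof of Proposition~\ref{prop.R}.\qed

\section{Validity of second order perturbation theory}\label{sec.pt}

In this section we prove Proposition~\ref{prop.pt}. All operators act on $\cF_<$, and all momenta satisfy $|p|\le50K$. Since $U$ is soft, $\|\Sigma\|_{C^N}\lesssim\eps$. For $0\le s\le1$ let
\[
\cH^{(s)}=\cH_0+(1-s)\sum_p\Sigma_pa_p^*a_p+s\,\cU .
\]
The density of $\cH^{(s)}-\cH_0$ is low, even and of size $\eps$. We write $\ex\cdot$ for the Gibbs state of $\cH^{(s)}$ and $\ex\cdot_{\rm fr}$ for that of $\cH_0$. All bounds will be uniform in $s$. With $\tilde e_p=e_p+\Sigma_p$ we have
\begin{equation}\label{eq.eom}
[a_p,\cH^{(s)}]=\tilde e_pa_p+sZ_p,\qquad Z_p=L^{-d}\sum_{\substack{q,p',q'\\p+q=p'+q'}}U(P,k',k)\,a_q^*a_{q'}a_{p'}-\Sigma_pa_p .
\end{equation}
Here $Z_p=\hat Z_p$ for $Z=L^{-d/2}\sum_pZ_p$, which is low, odd and of size $\eps$. Lemma~\ref{lem.local}(iii) thus gives $\|Z_p\|\lesssim\eps$.

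We shall use that, for $t\in[0,1]$ and $u>0$,
\begin{equation}\label{eq.shell}
\big|\{p:\ T+|e_p+t\Sigma_p|\le u\}\big|\lesssim u .
\end{equation}
This is trivial for $u\ge\frac12$. For $u<\frac12$ the set is empty unless $\mu=1$. In that case it lies in a fixed annulus on which the radial derivative of $e_p+t\Sigma_p$ is bounded below.

\subsection{An approximate Wick rule}
On the operators on $\cF_<$ we introduce an inner product and a linear map by
\[
(X,Y)=\ex{\{X^*,Y\}},\qquad\cL X=[X,\cH^{(s)}].
\]
Let $E_m$ be the eigenvalues of $\cH^{(s)}$ and $\gamma_m$ the Gibbs weights. In an eigenbasis, $(X,Y)=\sum_{m,n}(\gamma_m+\gamma_n)\overline{X_{mn}}Y_{mn}$, and $\cL$ multiplies $X_{mn}$ by $E_n-E_m$. So $\cL$ is self-adjoint. Since $\gamma_n/(\gamma_m+\gamma_n)=\fn(E_n-E_m)$, we have $\ex{X^*Y}=(\fn(\cL)X,Y)$.

In terms of the difference quotient $\fn[x,e]=(\fn(x)-\fn(e))/(x-e)$, it follows that for any $e\in\R$
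\begin{equation}\label{eq.KMS}
\ex{a_p^*X}-\fn(e)\ex{\{a_p^*,X\}}=\big((\fn(\cL)-\fn(e))a_p,X\big)=\big(\fn[\cL,e](\cL-e)a_p,X\big).
\end{equation}
The difference quotient satisfies
\begin{equation}\label{eq.dq}
|\fn[x,e]|\le\frac C{T+|x|+|e|},\qquad|\partial_e\fn[x,e]|\le\frac C{(T+|e|)^2}.
\end{equation}
To see this, note that $|\fn^{(i)}(y)|\le C(T+|y|)^{-i}$ for $i=0,1,2$, and let $\delta=T+\max\{|x|,|e|\}$. If $|x-e|\ge\delta/2$, both bounds follow from the definition. Otherwise $T+|y|\ge\delta/2$ for all $y$ between $x$ and $e$, and they follow from Taylor's theorem.

\begin{lemma}\label{lem.wick}
Let $N_p=\ex{a_p^*a_p}$. Then $L^{-d}\sum_p|N_p-n_p|\lesssim\eps$. If $X$ is low and of size $m$, then $|\ex X-\ex X_{\rm fr}|\lesssim\eps m$.
\end{lemma}

\begin{proof}
By \eqref{eq.eom}, $\|(\cL-e_p)a_p\|\lesssim\eps$. Hence \eqref{eq.KMS} and \eqref{eq.dq} give, for any operator $X$,
\begin{equation}\label{eq.wick1}
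\big|\ex{a_p^*X}-n_p\ex{\{a_p^*,X\}}\big|\lesssim\theta_p\|X\|,\qquad\theta_p=\min\Big\{1,\frac\eps{T+|e_p|}\Big\}.
\end{equation}
By \eqref{eq.shell} we have $L^{-d}\sum_p\theta_p\lesssim\eps$, a logarithm being absorbed in the notation. The choice $X=a_p$ gives the first claim.

Now let $g$ be a low packet and $Y$ a low odd monomial. By translation invariance, $\ex{a^*(g)Y}=L^{-d}\sum_p\hat g(p)\ex{a_p^*\hat Y_p}$, and likewise with the factors in the opposite order. Let $g_1$ have Fourier coefficients $n_p\hat g(p)$. From \eqref{eq.wick1} and Lemma~\ref{lem.local}(iii) we get
\[
\ex{a^*(g)Y}=\ex{\{a^*(g_1),Y\}}+O(\eps).
\]
Taking adjoints gives $\ex{a(g)Y}=\ex{\{a(g-g_1),Y\}}+O(\eps)$. In the free state both identities hold without error. The anticommutators are sums of low monomials of smaller degree with coefficients $O(1)$. The second claim thus follows by induction on the degree, odd monomials having zero expectation in both states.
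\end{proof}

\subsection{The spectral measure of \texorpdfstring{$Z_p$}{Zp}}
Let $\sigma_p$ be the spectral measure of $\cL$ in the vector $Z_p$. We compare it with the measure $\sigma_p^{\rm fr}$ defined by
\[
\int h\ud\sigma_p^{\rm fr}=2\int_{q,k'}U(P,k',k)^2\,\big(\bar n_qn_{p'}n_{q'}+n_q\bar n_{p'}\bar n_{q'}\big)\,h(e_{p'}+e_{q'}-e_q).
\]
In the variables $u=p'-p$ and $v=q'-p$ the argument of $h$ is $e_p-2u\cdot v$. Integrating first over $v$, we find for any interval $I$ that
\begin{equation}\label{eq.dos}
\sigma_p^{\rm fr}(I)\lesssim\eps^2\int_{|u|\le CK}\min\{1,|I|/|u|\}\ud u\lesssim\eps^2\min\big\{1,\,|I|\log(2+|I|^{-1})\big\}.
\end{equation}

\begin{lemma}\label{lem.spec}
For every bounded interval $I$ we have $|\sigma_p(I)-\sigma_p^{\rm fr}(I)|\lesssim\eps^{17/8}\log(2+|I|)$.
\end{lemma}

\begin{proof}
We first compare the Fourier transforms of the two measures. Let $Z(t)=e^{-it\cH_0}Ze^{it\cH_0}$. The free evolution acts on a low packet through the Fourier multiplier $e^{-ite_p}\chi(p/50)$. For $d\le3$ the $L^1(\R^d)$ norm of a convolution kernel is bounded by the $H^2$ norm of its multiplier, which here is $\lesssim(1+|t|)^2$. Hence $Z(t)$ is low and of size $\eps(1+|t|)^6$.

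By Lemma~\ref{lem.local}(ii), $[Z(t),\cH^{(s)}-\cH_0]$ is odd and of size $\eps^2(1+|t|)^6$. Duhamel's formula and Lemma~\ref{lem.local}(iii) therefore give
\[
\big\|e^{it\cL}Z_p-\widehat{Z(t)}_p\big\|\lesssim\eps^2(1+|t|)^7 .
\]
By \eqref{eq.anti}, $(Z_p,\widehat{Z(t)}_p)$ is the expectation of a low operator of size $\eps^2(1+|t|)^6$. Lemma~\ref{lem.wick} allows us to compute it in the free state, at the cost of $O(\eps^3(1+|t|)^6)$.

In the free state we apply Wick's rule. The term $-\Sigma_pa_p$ in \eqref{eq.eom} cancels the contractions within $Z_p$, up to the error of a Riemann sum. The remaining contractions give a Riemann sum for $\int e^{itx}\ud\sigma_p^{\rm fr}$. These errors are at most $(1+|t|)\eL$, uniformly in $p$ and $t$. Altogether,
\begin{equation}\label{eq.FT}
\Big|\int e^{itx}\ud(\sigma_p-\sigma_p^{\rm fr})(x)\Big|\lesssim\eps^3(1+|t|)^7 .
\end{equation}

We conclude by a smoothing argument, as in the proof of the Berry--Esseen theorem. Let $0<\eta<1$. We enlarge or shrink $I$ by $\eta$ and mollify its indicator function on the scale $\eta$. This yields functions $h_-\le1_I\le h_+$ that agree outside two intervals of length $4\eta$ and satisfy
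\[
|\hat h_\pm(t)|\le C\min\{1+|I|,|t|^{-1}\}(1+\eta|t|)^{-8}.
\]
From \eqref{eq.dos} and \eqref{eq.FT} we get
\[
|\sigma_p(I)-\sigma_p^{\rm fr}(I)|\lesssim\eps^2\eta\log(2+\eta^{-1})+\eps^3\big(\eta^{-7}+\log(2+|I|)\big).
\]
It remains to choose $\eta=\eps^{1/8}$.
\end{proof}

Define $\cJ_p(e)=\int\fn[x,e]\ud\sigma_p^{\rm fr}(x)$. By \eqref{eq.dos} we have $\sigma_p^{\rm fr}(I)\lesssim\eps^2\min\{1,|I|^{1/2}\}$. Together with \eqref{eq.dq} this gives
\begin{equation}\label{eq.Jp}
|\cJ_p(e)|\lesssim\eps^2(T+|e|)^{-1/2},\qquad|\cJ_p'(e)|\lesssim\eps^2(T+|e|)^{-2}.
\end{equation}
Since $(\bar n_qn_{p'}n_{q'}+n_q\bar n_{p'}\bar n_{q'})\,\fn(e_{p'}+e_{q'}-e_q)=\bar n_qn_{p'}n_{q'}$, we also have
\begin{equation}\label{eq.Jm}
\int_p\cJ_p(e_p)=-2\int_{p,q,k'}U^2\,\mathsf m .
\end{equation}
The proof of \eqref{eq.Jp} used only the support and the supremum of $U$. Replacing $U$ by an indicator function and using \eqref{eq.shell}, we record for later use that
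\begin{equation}\label{eq.mint}
\int_{p,q,k'}\mathsf m\;1\big(|p|,|q|,|p'|,|q'|\le42K\big)\lesssim1 .
\end{equation}

\begin{lemma}\label{lem.I}
Let $\tilde n_p=\fn(\tilde e_p)$ and $I_p=\ex{a_p^*Z_p}-\tilde n_p\ex{\{a_p^*,Z_p\}}$. Then
\[
L^{-d}\sum_pI_p=-2s\int_{p,q,k'}U^2\,\mathsf m+O(\eps^{17/8}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq.eom} and \eqref{eq.KMS}, $I_p=s\int\fn[x,\tilde e_p]\ud\sigma_p(x)$. For $u>0$ consider the set $\{x:-\fn[x,e]>u\}$. It is contained in $|x-e|\le1/u$. It is also an interval. Indeed, $\fn''$ has a single simple zero, so by Rolle's theorem $\fn(x)-\fn(e)+u(x-e)$ has at most three zeros counted with multiplicity, and $\fn[x,e]+u$ has at most two.

Let $\delta_p=T+|\tilde e_p|$. The layer cake formula, \eqref{eq.dq} and Lemma~\ref{lem.spec} give
\[
|I_p-s\cJ_p(\tilde e_p)|\lesssim\eps^{17/8}\int_0^{C/\delta_p}\log(2+2/u)\ud u\lesssim\eps^{17/8}\delta_p^{-1}.
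\]
We use this when $\delta_p\ge\eps^2$. When $\delta_p<\eps^2$ we use $|I_p|\lesssim\eps$ and \eqref{eq.Jp} instead. Passing from sums to integrals and applying \eqref{eq.shell}, we obtain
\[
L^{-d}\sum_pI_p=s\int_p\cJ_p(\tilde e_p)+O(\eps^{17/8}).
\]
Finally we replace $\tilde e_p$ by $e_p$. On the set $T+|e_p|\ge\eps^{1/2}$ this costs $O(\eps^{5/2})$, by the second bound in \eqref{eq.Jp} and \eqref{eq.shell}. On the complement both integrals are $O(\eps^{9/4})$, by the first bound. Now use \eqref{eq.Jm}.
\end{proof}

\subsection{Combining the parts}

\begin{proof}[Proof of Proposition~\ref{prop.pt}]
Let $\mathsf f(s)=L^{-d}F_<(\cH^{(s)})$, and introduce the symmetric bilinear form $\mathsf u[g,h]=2L^{-2d}\sum_{p,q}U(P,k,k)g_ph_q$. We have
\[
2\cU=\sum_pa_p^*(Z_p+\Sigma_pa_p),\qquad\ex{\{a_p^*,Z_p\}}=2L^{-d}\sum_qU(P,k,k)N_q-\Sigma_p .
\]
Therefore
\begin{align*}
\mathsf f'(s)&=L^{-d}\Big(\ex\cU-\sum_p\Sigma_pN_p\Big)=\frac1{2L^d}\sum_p\big(\ex{a_p^*Z_p}-\Sigma_pN_p\big)\\
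&=\frac12\big(\mathsf u[\tilde n,N-n]-\mathsf u[n,N]\big)+\frac1{2L^d}\sum_pI_p+\eL\\
&=\frac12\mathsf u[\tilde n-n,N-n]-\frac12\mathsf u[n,n]+\frac1{2L^d}\sum_pI_p+\eL .
\end{align*}
Since $\tilde n$ is the value of $N$ at $s=0$, the first term in the last line is $O(\eps^3)$ by Lemma~\ref{lem.wick}. Lemma~\ref{lem.I} now gives
\begin{equation}\label{eq.f1}
\mathsf f(1)-\mathsf f(0)=-\frac12\int_p\Sigma_pn_p-\frac12\int_{p,q,k'}U^2\,\mathsf m+O(\eps^{17/8}).
\end{equation}

Next, $\mathsf f(0)=-T\int_p\log(1+e^{-\beta(e_p+\Sigma_p)})+\eL$. We expand this to second order in $\Sigma$. The remainder is bounded by $\sup_{0\le t\le1}|\int_p\fn''(e_p+t\Sigma_p)\Sigma_p^3|$, which we claim is $O(\eps^3)$. This is clear if $T\ge\frac12$. Otherwise $\mu=1$, and we use a smooth partition of unity subordinate to $|e_p|>\frac14$ and $|e_p|<\frac12$. In the first region $\fn''$ is bounded. In the second we integrate by parts twice in $|p|$, which turns $\fn''$ into the bounded function $\fn$. Thus
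\begin{equation}\label{eq.f0}
\mathsf f(0)=-\psi_0+\int_p\Sigma_pn_p-\frac\beta2\int_pn_p\bar n_p\Sigma_p^2+O(\eps^3).
\end{equation}
Adding \eqref{eq.f1} and \eqref{eq.f0} proves the first assertion.

For the second, let $\Gamma$ be the Gibbs state at $s=1$. By the variational principle, Lemma~\ref{lem.wick} and \eqref{eq.restrict},
\[
\ex{\cH_0}_\Gamma-TS(\Gamma)\le F_<(\cH_0)+\ex\cU_{\rm fr}-\ex\cU_\Gamma\le F(\cH_0)+O(\eps^2L^d).
\]
Now apply Lemma~\ref{lem.apriori}.
\end{proof}

\section{Calculation of \texorpdfstring{$E(U)$}{E(U)}}\label{sec.eval}

In this section we prove Proposition~\ref{prop.eval}. We need two facts in order to remove the cut-offs. The first is that, uniformly in $\delta>0$,
\begin{equation}\label{eq.pv}
\Big|\int_{|\ell^2-k^2|>\delta}\frac{(k\cdot\ell)^2h(\ell)}{\ell^2-k^2}\ud\ell\Big|\le C(1+|k|)^6\big(\|h\|_{L^1}+\|h\|_{C^1}\big),
\end{equation}
and that the integral converges as $\delta\to0$. For $\ell^2\ge2k^2$ this is immediate. For $\ell^2<2k^2$ one uses $\ell^2$ as the radial variable and subtracts the value of the numerator at the pole. In particular \eqref{eq.J} is well defined.

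The second fact is that $\|n\|_{C^1}\le C\beta$, while $\beta n_p\le Ce^{-p^2/4}$ for $|p|\ge K$. Together with \eqref{eq.pv} this shows that, in the integrals below, a region in which some factor $n$ has momentum at least $K$ contributes $O(\eps^3)$, uniformly in $\beta$.

For $|k|\le40K$ we have $\omega(k)=\omega_0+O(\eps R^2)$. By Lemma~\ref{lem.w} and \eqref{eq.Omega}, the integral in \eqref{eq.U} equals $4d(\omega_0-\omega_1)+O(\eps^{5/3})$. Consequently
\[
U=U_1+O(\eps^{5/3}),\qquad U_1=\omega_0\,k\cdot k'\,\big[\vartheta(k')\Pi+\vartheta(k)\Pi'-\Pi\Pi'\big].
\]
By \eqref{eq.mint} and $\beta\int_pn_p\bar n_p\le C$, we may replace $U$ by $U_1$ in the last two terms of \eqref{eq.E}, with an error $O(\eps^{8/3})$. Note that $U_1=\omega_0\,k\cdot k'\,\vartheta(k')$ when $|p|,|q|\le K$.

In the second term of \eqref{eq.E} we can thus take $\Sigma_p=\frac12\omega_0(\rho_0p^2+\frac d2\psi_0)$. The integrals of $\beta n_p\bar n_p$ against $1$, $p^2$ and $p^4$ are $\partial_\mu\rho_0$, $\frac d2\rho_0$ and $\frac{d(d+2)}4\psi_0$. Hence
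\begin{equation}\label{eq.second}
\frac\beta2\int_pn_p\bar n_p\Sigma_p^2=\frac{\omega_0^2}{32}\big[d(3d+2)\rho_0^2\psi_0+d^2\psi_0^2\,\partial_\mu\rho_0\big]+O(\eps^{8/3}).
\end{equation}

We turn to the third term. The numerator of $\mathsf m$ equals $n_pn_q(1-n_{p'}-n_{q'})-n_{p'}n_{q'}(1-n_p-n_q)$. Using the symmetries $k\leftrightarrow k'$ and $k'\to-k'$ we find
\[
-\frac12\int_{p,q,k'}U_1^2\,\mathsf m=-\int_{|p|,|q|\le K}n_pn_q\,\pv\!\int_{k'}\frac{\omega_0^2(k\cdot k')^2\vartheta(k')^2}{2(k'^2-k^2)}(1-2n_{p'})+O(\eps^3),
\]
where the outer integral has the normalization of $\int_{p,q}$. Since $p'-p=k'-k$ and $p'-q=k'+k$, the part containing $n_{p'}$ equals $\omega_0^2J/16+O(\eps^3)$. In the other part we replace $\omega_0^2$ by $\omega(k')^2$, which costs $O(\eps^2R^2)$ by \eqref{eq.pv}. That part then cancels the term containing $\vartheta(\ell)^2$ that \eqref{eq.U} contributes to the first term of \eqref{eq.E}. With \eqref{eq.second} we arrive at
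\begin{equation}\label{eq.Efinal}
E(U)=\int_{p,q}t(k)n_pn_q-\frac{\omega_0^2}{32}\big[d(3d+2)\rho_0^2\psi_0+d^2\psi_0^2\,\partial_\mu\rho_0-2J\big]+O(\eps^{8/3}),
\end{equation}
where
\begin{align}
t(k)&=k^2(2\omega(k)-\omega_1)-\frac{k^2}{2d}\pv\!\int_\ell\frac{\ell^2\omega(\ell)^2}{\ell^2-k^2}\nonumber\\
&=k^2(2\omega(k)-\omega_0)-\frac{k^4}{2d}\iint\Omega(x)\Omega(y)\,g_k(x-y)\ud x\ud y .\label{eq.t}
\end{align}
The second line uses \eqref{eq.Omega}, and $g_k$ is the real part of the outgoing Green's function of $-\Delta-k^2$. Moreover
\begin{equation}\label{eq.taylor}
2\omega(k)-\omega_0=\omega_0-\frac{k^2}d\int|x|^2\Omega+O(\eps R^4k^4).
\end{equation}

Let now $d=3$. Then $g_k(x)=\cos(|k||x|)/(4\pi|x|)=(4\pi|x|)^{-1}+O(k^2|x|)$. By \eqref{eq.phiFT} and an integration by parts, respectively,
\[
\iint\frac{\Omega(x)\Omega(y)}{4\pi|x-y|}\ud x\ud y=4\int|x|^2\varphi^2,\qquad\int|x|^2\Omega=4\int|x|^2\Big(\frac{a^3}{|x|^3}-\varphi\Big).
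\]
Recalling Definition~\ref{def.scat} and $\omega_0=8\pi a^3$, we obtain
\[
t(k)=8\pi a^3k^2-\frac{24\pi}5\bb^5k^4+O(R^7k^6).
\]
We insert this in \eqref{eq.Efinal} and use $\int_{p,q}k^2n_pn_q=\frac d4\rho_0\psi_0$. This proves Proposition~\ref{prop.eval} for $d=3$. The cases $d\le2$ are completed in Appendix~\ref{app.low}.\qed

\appendix

\section{Zero temperature}\label{app.zero}

\begin{lemma}\label{lem.J0}
For $d=3$ and $\mu>0$,
\[
\lim_{\beta\to\infty}J=\frac{2066-312\log2}{24\cdot10395\,\pi^6}\,\mu^{11/2}.
\]
\end{lemma}

\begin{proof}
By scaling let $\mu=1$. Fix the vector $p'-p$ and call its length $u$. Let $x$ and $y$ be the components of $p'$ and $q$ along it. The denominator in \eqref{eq.J} is then $u(x-y)$, and the numerator is a polynomial. After the transverse integrations we are left with finitely many terms of the form $u^{-1}\pv\iint h_1(x)h_2(y)(x-y)^{-1}\ud x\ud y$. The functions $h_1,h_2$ converge in $L^2(\R)$ as $\beta\to\infty$, and the product of their norms is at most $Ce^{-u^2/4}$. Since the Hilbert transform is bounded on $L^2$, we may pass to the limit and replace $n$ by the indicator function of the unit ball.

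The transverse components of $p'$ and $q$ then range over discs of squared radii $A=1-\max\{x^2,(x-u)^2\}$ and $B=1-y^2$. With $m=u^2-(x-y)^2$, the limit of $J$ equals $X/(128\pi^6)$, where
\[
X=\int_{-1}^1\!\ud x\int_0^{1+x}\!\ud u\;\pv\!\int_{-1}^1\!\ud y\,\frac{uAB}{x-y}\Big[m^2-m(A+B)+\frac{A^2+B^2}3+AB\Big].
\]
The integrand is piecewise polynomial in $u$. The singular $y$-integrals $H_n=\pv\int_{-1}^1B^n(x-y)^{-1}\ud y$ satisfy $H_0=\log\frac{1+x}{1-x}$ and $H_n=(1-x^2)H_{n-1}+x\int_{-1}^1B^{n-1}\ud y$. Carrying out both integrations and adding the contributions of $x$ and $-x$ gives
\[
X=\frac{16}{27}+\int_0^1(1-x^2)\Big(\frac{356}{315}x-\frac89x^3-\frac{40}9x^4+\frac{28}9x^5+\frac{592}{45}x^6-\frac{760}{63}x^8\Big)H_0\ud x .
\]
Finally,
\[
\int_0^1x^{2n-1}H_0\ud x=\frac1n\sum_{i=1}^n\frac1{2i-1},\qquad\int_0^1x^{2n}H_0\ud x=\frac1{2n+1}\Big(2\log2+\sum_{i=1}^n\frac1i\Big).
\]
This yields $X=\frac{16}{3\cdot10395}(2066-312\log2)$.
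\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.zero}]
By the equivalence of ensembles \cite{Rob,Rue}, $\psi_\infty=\lim_{\beta\to\infty}\psi$ and $e$ are convex and $e(\rho)=\sup_\mu[\mu\rho-\psi_\infty(\mu)]$. Write $\mu=k^2$. In the limit $\beta\to\infty$ we have
\[
\rho_0=\frac{k^3}{6\pi^2},\qquad\psi_0=\frac{k^5}{15\pi^2},\qquad\partial_\mu\rho_0=\frac k{4\pi^2},\qquad\int_{p,q}|p-q|^4n_pn_q=\frac{72}{35}\rho_0^2k^4 .
\]
By Lemma~\ref{lem.J0}, $\Psi$ therefore tends to $\psi_0-\mathcal E+\frac{32}{225\pi^4}a^6k^{11}$, where
\[
\mathcal E(\mu)=\frac{k^5}{6\pi^2}\Big[\frac2{5\pi}a^3k^3-\frac{18}{175\pi}\bb^5k^5+\frac{2066-312\log2}{10395\pi^2}a^6k^6\Big].
\]
The function $\mu\rho-\psi_0$ has a non-degenerate maximum $\frac35\rho k_F^2$ at $\mu=k_F^2$. Hence the maximum of $\mu\rho-\lim\Psi$ over $\frac12k_F^2\le\mu\le2k_F^2$ is
\[
\frac35\rho k_F^2+\mathcal E(k_F^2)+\frac{2\pi^2}{k_F}\mathcal E'(k_F^2)^2-\frac{32}{225\pi^4}a^6k_F^{11}+O\big(k_F^5(Rk_F)^9\big).
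\]
Since $\mathcal E'(k_F^2)=\frac4{15\pi^3}a^3k_F^6+O(R^5k_F^8)$, the third and fourth terms cancel up to $O(k_F^5(Rk_F)^8)$. This is the cancellation of anomalous terms found by Kohn and Luttinger \cite{KL}. The lower bound on $e(\rho)$ now follows from \eqref{eq.upper}.

If $V\in L^1$ and $Rk_F$ is small, \eqref{eq.upper} and \eqref{eq.lower} show that the concave function $\mu\rho-\psi_\infty$ is larger at $k_F^2$ than at $\frac12k_F^2$ and $2k_F^2$. Its supremum is thus attained between these points, and \eqref{eq.lower} gives the upper bound.
\end{proof}

\section{One and two dimensions}\label{app.low}

It remains to evaluate \eqref{eq.Efinal} for $d\le2$.

For $d=2$ we have $\omega_0=4\pi a^2$ and
\[
g_k(x)=-\tfrac14Y_0(|k||x|)=-\frac1{2\pi}\log\frac{e^\gamma|k||x|}2+O(|k||x|),
\]
with $Y_0$ the Bessel function of the second kind and $\gamma$ Euler's constant. We define the length $r_0$ by
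\begin{equation}\label{eq.r0}
\log r_0=\frac1{(4\pi a^2)^2}\Big[\iint\Omega(x)\Omega(y)\log\frac{e^\gamma|x-y|}4\ud x\ud y-4\pi\int|x|^2\Omega\Big],
\end{equation}
where $\Omega=2\dv(x\varphi)$ as before. Then \eqref{eq.t} and \eqref{eq.taylor} give
\[
t(k)=4\pi a^2k^2+2\pi a^4k^4\log(2r_0|k|)+O\big(R^5(1+|k|)^6\big),
\]
and Proposition~\ref{prop.eval} follows.

The definition \eqref{eq.r0} also makes sense for unbounded $V$. Indeed, by \eqref{eq.Omega} the functions $\Omega$ belonging to $\min\{V,m\}$ are bounded in $L^2(B(0,R))$, so they converge weakly to $2\dv(x\varphi)$. The logarithmic kernel is Hilbert--Schmidt on this space, and hence $r_0$ converges.

For $d=1$ we have $\omega_0=4a$ and $g_k(x)=-\sin(|k||x|)/(2|k|)$. Thus $t(k)=4ak^2+O(R^3(1+|k|)^6)$. To compute $J$, put $u=p'-p$ and $v=p'-q$. The fraction in \eqref{eq.J} is $u^3/v+v^3/u-2uv$. For the first summand the principal value is the usual one in $v$. Symmetrizing it in $p'\leftrightarrow q$ gives
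\[
\tfrac12\big[(p'-p)^2+(p'-p)(q-p)+(q-p)^2\big],
\]
whose integral against $n_pn_qn_{p'}$ is $\frac54\rho_0^2\psi_0$. The second summand gives the same, and the third gives $-\rho_0^2\psi_0$. Hence $J=\frac32\rho_0^2\psi_0$. Inserting this in \eqref{eq.Efinal} proves Proposition~\ref{prop.eval} for $d=1$.

\end{document}
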